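\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bprob}{\mathbf{P}}
\newcommand{\vr}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\De}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{Extremes of Gaussian random interfaces\\ by pinning one site}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Chiarini, Cipriani and Hazra for the maximum of a Gaussian field to be asymptotically Gumbel. Pinning one site at an extreme level hardly changes the law of the field above that level, so the distribution function of the rescaled maximum nearly solves $F'(z)=\e^{-z}F(z)$. The proof needs neither the Stein--Chen method nor a Gaussian comparison inequality. It also yields the Poisson limit of the extremal process, gives convergence of the maximum in total variation, and lowers the exponent $2+\theta$ in the criterion to $1$, which is optimal.
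\end{abstract}

\section{Introduction}

This article concerns the highest values of supercritical Gaussian interfaces, such as the discrete Gaussian free field (DGFF) in $d\ge3$ and the membrane model in $d\ge5$. After treating the DGFF in \citet{CCHgff}, the same authors found three conditions under which the maximum of a Gaussian field has Gumbel fluctuations and its extremal process has a Poisson limit \citep{CCH}. Their proof invokes the Stein--Chen bounds of \citet{AGG} and estimates the three error terms, by means of bivariate Gaussian tails and a truncation of the conditional mean. Our purpose is to prove their criterion directly.

The other standard route to such results is Gaussian comparison, which goes back to \citet{Berman}; see \citet{LLR}. Recent forms are due to \citet{IRZZ}, \citet{HKM} and \citet[Theorem~2.3]{CHHK}. The conditions of \citet{CCH} force distant covariances to be $o(1/\log N)$, so this route can be followed here too, and it is the shortest earlier one that we know. It requires a comparison inequality, proved by interpolating between two covariance matrices, an estimate of the resulting sum over all pairs of sites, the limit theorem for independent variables, and a passage to unit variances and back. The proof below has none of these steps. It applies the regression formula for two Gaussian variables twice, and then integrates a linear differential equation.

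Several ingredients are borrowed. We separate near and distant sites as \citet{AGG} and \citet{CCH} do. The formula for the density of a maximum is standard; \citet{CCK} use it for anti-concentration. That conditioning on one point leaves the others unchanged is the characterization of Poisson processes by \citet{Mecke}. It underlies the coupling form of the Stein--Chen method, applied to Gaussian extremes by \citet{HJ} and \citet{BH}. Closest in spirit is \citet{IRZZ}, who replace Stein's equation by an induction over the sites, and verify its mixing hypothesis for Gaussian vectors with Berman's inequality. We vary the level instead of the site, and reduce mixing to the distance between two normal laws on the line. We have not seen this argument elsewhere.

\paragraph{Outline of the article} The results are stated in Section~\ref{sec:results} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:proofs} contains their complete proofs. Section~\ref{sec:check} verifies an example showing that the rate we assume cannot be relaxed.

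\subsection{Extremes of Gaussian fields}\label{sec:results}

Let $V_N:=[0,n-1]^d\cap\Z^d$, where $N=n^d$. The bulk $V_N^\delta$ consists of the sites of $V_N$ at distance more than $\delta n$ from $\Z^d\setminus V_N$. Let $(\vr_\alpha)_{\alpha\in\Z^d}$ be a centered Gaussian field with covariance $g$ under $\bprob$ and $g_N$ under $\bprob_N$, and write $g(\alpha):=g(0,\alpha)$. Throughout, $\pro$ stands for one of $\bprob$ and $\bprob_N$, and $\E$ and $\Var$ refer to $\pro$. Set
\[
b_N:=\sqrt{g(0)}\left[\sqrt{2\log N}-\frac{\log\log N+\log(4\pi)}{2\sqrt{2\log N}}\right],\qquad a_N:=\frac{g(0)}{b_N}.
\]

\begin{theorem}\label{thm:max}
Suppose that the following hold for every small $\delta>0$.
\begin{enumerate}
\item[\rm(A1)] $\bprob$ is stationary, $0<g(0)<\infty$, and $g(\alpha)\to0$ as $\|\alpha\|\to\infty$.
\item[\rm(A2)] If $\pro=\bprob_N$, then $g_N(\alpha,\beta)=g(\alpha,\beta)+o(1/\log N)$ uniformly in $\alpha,\beta\in V_N^\delta$, and $g_N(\alpha,\alpha)\le g(0)+o(1/\log N)$ uniformly in $\alpha\in V_N$.
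\item[\rm(A3)] Put $\kappa:=1-\sup_{\alpha\ne0}g(\alpha)/g(0)$. There are radii $s_N=o\big(N^{\frac{\kappa}{d(2-\kappa)}}\big)$ such that, with $B_\alpha:=B(\alpha,s_N)$, $K:=V_N\setminus B_\alpha$ and $\mu_\alpha:=\E[\vr_\alpha\mid\vr_\beta,\ \beta\in K]$,
\[
\sup_{\alpha\in V_N^\delta}\Var\mu_\alpha=o(1/\log N).
\]
\end{enumerate}
Then $(\max_{\alpha\in V_N}\vr_\alpha-b_N)/a_N$ converges in total variation to the Gumbel law. In particular, uniformly in $z\in\R$,
\[
\lim_{N\to\infty}\pro\left(\frac{\max_{\alpha\in V_N}\vr_\alpha-b_N}{a_N}<z\right)=\exp(-\e^{-z}).
\]
\end{theorem}

\begin{remark}
Theorem~1 of \citet{CCH} assumes the stronger rate $o((\log N)^{-2-\theta})$, $\theta>0$, in (A3), and is therefore contained in Theorem~\ref{thm:max}. We have made explicit two conventions of its proof: the supremum defining $\kappa$ omits the origin, and $\delta$ is arbitrarily small. Under $\bprob_N$ a single $\delta$ would not suffice, as a field that is i.i.d.\ in $V_N^\delta$ and zero elsewhere shows. Under $\bprob$, one $\delta<1/2$ gives (A3) for all others, with radii $s_{3^dN}$. Indeed, by stationarity any site of $V_N$ can be viewed as the center of a box of side $3n$ containing $V_N$, and $\Var\mu_\alpha$ increases with $K$.
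\end{remark}

The same argument gives the point process theorem of \citet{CCH}. Let $E:=[0,1]^d\times(-\infty,+\infty]$, and let $\varepsilon_x$ be the unit mass at $x$.

\begin{theorem}\label{thm:pp}
Under the assumptions of Theorem~\ref{thm:max}, the point process
\[
\eta_n:=\sum_{\alpha\in V_N}\varepsilon_{(\alpha/n,\ (\vr_\alpha-b_N)/a_N)}
\]
converges in distribution, for the vague topology, to the Poisson random measure on $E$ with intensity $\De x\otimes\e^{-z}\De z$.
\end{theorem}

The proof of Theorem~\ref{thm:max} rests on two observations.
\begin{itemize}
\item[$\spadesuit$] Pinning a site at level $z$ hardly changes the probability that no site exceeds $z$. Nearby sites stay below $z$, and distant sites feel the pinning only through $\mu_\alpha$.
\item[$\spadesuit$] The maximum equals $z$ when some site is at $z$ and no site exceeds $z$. Sites at level $z$ occur with density about $\e^{-z}$, so the distribution function of the maximum satisfies $F'\approx\e^{-z}F$.
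\end{itemize}

\section{Examples}\label{sec:examples}

\subsection{Interface models}
\citet[Sections~2 and~4]{CCH} show that their assumptions hold for the DGFF in $d\ge3$, the membrane model in $d\ge5$, the massive free field and the fractional free field. We do not repeat those model-specific estimates. Combined with Theorem~\ref{thm:max}, they give convergence of the rescaled maximum in total variation for these models.

\subsection{A field at the threshold}\label{sec:threshold}
Let $d=1$, define $w_\ell>0$ by $\sum_{\ell>k}w_\ell=1/\log(k+\e)$ for all integers $k\ge0$, and let the $W_{\ell,j}$ be independent standard normal variables. The stationary field
\begin{equation}\label{eq:example}
\vr_\alpha:=\sum_{\ell\ge1}\sqrt{w_\ell/\ell}\,\big(W_{\ell,\alpha+1}+\dots+W_{\ell,\alpha+\ell}\big)
\end{equation}
satisfies the assumptions with $O(1/\log N)$ in place of $o(1/\log N)$ in (A3), yet the conclusion of Theorem~\ref{thm:max} fails for it. This is checked in Section~\ref{sec:check}.

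\section{Proofs of the results of Section~\ref{sec:results}}\label{sec:proofs}

By scaling we may assume $g(0)=1$. Write $b:=b_N$, $\sigma_\alpha^2:=\Var\vr_\alpha$ and $Y_\alpha:=b(\vr_\alpha-b)$. The level $z$ for $Y_\alpha$ is the level $u:=b+z/b$ for $\vr_\alpha$. Error terms are uniform in the sites, and may depend on $z$ unless we say otherwise.

\subsection{Reminder on Gaussian variables}
Let $\phi$ and $\overline\Phi$ be the standard normal density and tail. The definition of $b$ gives $b^2\sim2\log N$ and $\phi(b)\sim b/N$. Since $\overline\Phi(t)\le\phi(t)/t$ for $t>0$, we have for each fixed $c\in(0,1]$
\begin{equation}\label{eq:tail}
t\ge\sqrt c\,b-O(1/b)\quad\Longrightarrow\quad\overline\Phi(t)=O\big((b/N)^c/b\big)=O(N^{-c}).
\end{equation}
Conditional laws given $\vr_\alpha=u$ are the usual Gaussian ones, defined for every $u$ by linear regression. In particular, if $\xi$ is a standard normal variable in the linear span of the field, with correlation $r$ with $\vr_\alpha$, then
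\begin{equation}\label{eq:regression}
\text{given $\vr_\alpha=u$, the law of $\xi$ is }\ \mathcal N\big(ru/\sigma_\alpha,\ 1-r^2\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:max}}

\subsubsection{Reduction to the bulk}
Let $\delta_N\to0$ so slowly that (A2) and (A3) still hold with $\delta=\delta_N$, and put $V:=V_N^{\delta_N}$. Then $|V|\sim N$. On all of $V_N$ we have $\sigma_\alpha^2\le1+o(b^{-2})$, so \eqref{eq:tail} with $c=1$ gives
\begin{equation}\label{eq:boundary}
\pro(Y_\alpha>z)=O(1/N),\qquad\text{and hence}\qquad\pro\big(Y_\alpha>z\text{ for some }\alpha\in V_N\setminus V\big)\to0.
\end{equation}
It is enough to prove the theorem for $M:=\max_{\alpha\in V}Y_\alpha$. Indeed, by \eqref{eq:boundary} the maximum over $V_N$ differs from $M$ with probability at most $\pro(M\le z)+o(1)$, and we may then let $z\to-\infty$.

For $\alpha\in V$ we have $\sigma_\alpha^2=1+o(b^{-2})$, so the density of $Y_\alpha$ is
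\[
p_\alpha(z)=\frac1{b\sigma_\alpha}\,\phi\Big(\frac{b+z/b}{\sigma_\alpha}\Big)=\frac{1+o(1)}N\exp\Big(-\frac{z+z^2/(2b^2)}{\sigma_\alpha^2}\Big),
\]
where the $o(1)$ does not depend on $z$. Thus
\begin{equation}\label{eq:density}
Np_\alpha(z)\to\e^{-z},\qquad\text{and}\qquad Np_\alpha(z)\le2(\e^{-z/2}+\e^{-2z})\ \text{ for all $z$ once $N$ is large.}
\end{equation}

If $|g(\alpha)|=1$ for some $\alpha\neq0$, stationarity would give $\vr_{k\alpha}=\pm\vr_0$ under $\bprob$ for every $k$, which contradicts $g\to0$. Using $g\to0$ again, $\sup_{\alpha\ne0}|g(\alpha)|<1$ and $\gamma:=\kappa/(2-\kappa)\in(0,1]$. By (A2), the correlation $r$ of two distinct sites of $V$ therefore satisfies
\begin{equation}\label{eq:corr}
|r|\le\text{const}<1\qquad\text{and}\qquad r\le1-\kappa+o(b^{-2}).
\end{equation}

\subsubsection{Pinning one site}

\begin{lemma}\label{lem:pin}
Fix $z\in\R$ and let $X:=\big((Y_\beta-z)^+\big)_{\beta\in V}$. The total variation distance between the law of $X$ and its law given $Y_\alpha=z$ tends to zero, uniformly in $\alpha\in V$.
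\end{lemma}

\begin{proof}
\emph{Inside $B_\alpha$.} Let $\beta\in V\setminus\{\alpha\}$, and let $r$ be the correlation of $\vr_\alpha$ and $\vr_\beta$. By \eqref{eq:regression} with $\xi=\vr_\beta/\sigma_\beta$, we have $\pro(\vr_\beta>u\mid\vr_\alpha=u)=\overline\Phi(t)$, where by \eqref{eq:corr}
\[
t=\frac{u/\sigma_\beta-ru/\sigma_\alpha}{\sqrt{1-r^2}}=b\sqrt{\frac{1-r}{1+r}}+O(1/b)\ \ge\ \sqrt\gamma\,b-O(1/b).
\]
This probability is $O(N^{-\gamma})$ by \eqref{eq:tail}, and for $\beta=\alpha$ it is zero. Without conditioning it is $O(1/N)$ by \eqref{eq:boundary}. Since $|B_\alpha|=o(N^\gamma)$ by (A3), a union bound shows that under both laws $X$ vanishes on $V\cap B_\alpha$ with probability $1-o(1)$.

\emph{Outside $B_\alpha$.} It remains to show that the conditioning changes the law of $(\vr_\beta)_{\beta\in K}$ by $o(1)$ in total variation. Let $v:=\Var\mu_\alpha$. If $v=0$, this vector is independent of $\vr_\alpha$. Otherwise put $\xi:=\mu_\alpha/\sqrt v$ and write
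\[
\vr_\beta=c_\beta\,\xi+R_\beta\quad(\beta\in K),\qquad c_\beta:=\E[\vr_\beta\xi].
\]
Each $R_\beta$ is orthogonal to $\xi$. It is also a linear function of the field on $K$, so $\E[R_\beta\vr_\alpha]=\E[R_\beta\mu_\alpha]=0$. Hence the Gaussian vector $(R_\beta)_{\beta\in K}$ is independent of the pair $(\xi,\vr_\alpha)$, and the conditioning changes only the law of $\xi$. The correlation of $\xi$ with $\vr_\alpha$ is $\sqrt v/\sigma_\alpha$, which is $o(1/b)$ by (A3). By \eqref{eq:regression}, the law of $\xi$ changes from $\mathcal N(0,1)$ to $\mathcal N(o(1),1-o(1))$, and these are at total variation distance $o(1)$.
\end{proof}

\subsubsection{The differential equation}
Let $F_N(z):=\pro(M\le z)$. By \eqref{eq:corr} there are almost surely no ties among the $Y_\alpha$, $\alpha\in V$. Splitting according to the site of the maximum, we see that $M$ has density
\[
F_N'(z)=\sum_{\alpha\in V}p_\alpha(z)\,\pro(M\le z\mid Y_\alpha=z).
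\]
Since $\{M\le z\}=\{X=0\}$, Lemma~\ref{lem:pin} shows that each conditional probability is $F_N(z)+o(1)$. With \eqref{eq:density} this gives
\begin{equation}\label{eq:ode}
F_N'(z)-\e^{-z}F_N(z)\to0\qquad\text{for every }z\in\R,
\end{equation}
and for large $N$ the left side is at most $3(\e^{-z/2}+\e^{-2z})$ in absolute value. Integrating the derivative of $\exp(\e^{-t})F_N(t)$ and using dominated convergence,
\begin{equation}\label{eq:integrate}
1-\exp(\e^{-z})F_N(z)=\int_z^\infty\exp(\e^{-t})\big(F_N'(t)-\e^{-t}F_N(t)\big)\,\De t\ \longrightarrow\ 0.
\end{equation}
So $F_N(z)\to\exp(-\e^{-z})$. By \eqref{eq:ode}, $F_N'$ then converges pointwise to the Gumbel density, and Scheff\'e's lemma gives convergence in total variation.\qed

\subsection{Proof of Theorem~\ref{thm:pp}}
Let $f\ge0$ be continuous with compact support in $E$, and put $h:=1-\e^{-f}$. By the Laplace functional criterion \citep[Propositions~3.6 and~3.19]{Resnick}, it suffices to prove for each such $f$ that
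\begin{equation}\label{eq:laplace}
\E\big[\e^{-\eta_n(f)}\big]\to\exp\Big(-\int_\R\lambda(t)\,\De t\Big),\qquad\text{where }\lambda(t):=\e^{-t}\int_{[0,1]^d}h(x,t)\,\De x.
\end{equation}
Define
\[
H_z:=\prod_{\beta\in V:\,Y_\beta>z}\big(1-h(\beta/n,Y_\beta)\big),\qquad\Psi_N(z):=\E[H_z].
\]
Multiplying in the factors in order of decreasing height gives the telescoping identity
\[
1-H_z=\sum_{\alpha\in V:\,Y_\alpha>z}h(\alpha/n,Y_\alpha)\,H_{Y_\alpha}.
\]
Taking expectations, $\Psi_N$ is absolutely continuous, $\Psi_N(+\infty)=1$, and
\[
\Psi_N'(z)=\sum_{\alpha\in V}p_\alpha(z)\,h(\alpha/n,z)\,\E[H_z\mid Y_\alpha=z].
\]
As $H_z$ is a $[0,1]$-valued function of $X$, Lemma~\ref{lem:pin}, \eqref{eq:density} and the convergence of Riemann sums give $\Psi_N'(z)-\lambda(z)\Psi_N(z)\to0$, with the same domination as in \eqref{eq:ode}. Integrating as in \eqref{eq:integrate}, now with the factor $\exp(\int_t^\infty\lambda)$, we obtain $\Psi_N(z)\to\exp(-\int_z^\infty\lambda)$. Finally choose $z$ such that $f$ vanishes at all levels up to $z$. Then $\E[\e^{-\eta_n(f)}]=\Psi_N(z)+o(1)$ by \eqref{eq:boundary}, which proves \eqref{eq:laplace}.\qed

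\section{Proof of the claims of Section~\ref{sec:threshold}}\label{sec:check}
The field \eqref{eq:example} has covariance $g(k)=\sum_\ell w_\ell(1-|k|/\ell)^+$. Thus $g(0)=1$, and for all integers $k,A\ge1$,
\[
\frac{1-1/A}{\log(Ak+\e)}\le g(k)\le\frac1{\log(k+\e)}.
\]
Hence (A1) holds and $g(k)\log k\to1$. Take $s_N:=\lfloor N^{\gamma/2}\rfloor$, with $\gamma=\kappa/(2-\kappa)$ as before. The terms of \eqref{eq:example} with $\ell\le s_N$ are independent of the field outside $B_\alpha$, so
\[
\Var\mu_\alpha\le\sum_{\ell>s_N}w_\ell=O(1/\log N).
\]
On the other hand, \citet{MY} proved the following; see also \citet[Section~6.5]{LLR}. If a centered stationary Gaussian sequence has $g(0)=1$ and $g(k)\log k\to c\in(0,\infty)$, then its rescaled maximum converges in law to $G+\sqrt{2c}\,Z-c$, with $G$ Gumbel, $Z$ standard normal, and $G$ and $Z$ independent. This limit has larger variance than $G$, so the conclusion of Theorem~\ref{thm:max} fails.

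\end{document}
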